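\documentclass[aps,pra,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,braket}

\begin{document}
\title{Dark spin-cats as autonomously corrected qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dark spin-cat stores a qubit in the two dark states of a driven $F\to F-1$ transition. Under longitudinal noise of strength $\kappa$, spontaneous emission at rate $\gamma$ stabilizes it with a bit-flip rate $\sim\kappa\,16^{-F}$ and a dephasing rate $\sim\kappa F$. We reduce both errors, keeping the qubit exactly dark and using only emission into free space. First, a modulation of the excited manifold makes optical pumping one-way. For strong drive this replaces the base $1/16$ by a parameter of order $\kappa F^2/\gamma$, so that bit flips are $O(\kappa^{\lceil F\rceil-1})$. Second, interference in a spontaneous Raman transition removes the emission channel that destroys the qubit phase. Phase flips from longitudinal noise then vanish, and the bit-flip bound becomes a bound on the total logical error. Third, when sublevels cannot be resolved, the same interference makes bit flips second order in $\kappa$ and raises the base of their suppression from $16$ to $16(1+\sqrt2)^4\approx543$. We prove that this base is optimal for Raman pumping by one field polarized along the cat axis.
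\end{abstract}

\maketitle

The cost of a fault-tolerant quantum computer depends on both the size and the structure of its physical errors. If one type of Pauli error dominates, the outer code can be smaller and tolerate more noise~\cite{aliferis,tuckett}. Cat qubits create such a bias in hardware, by storing information in two distant states that are stabilized by dissipation~\cite{mirrahimi,guillaud}. The bias is usually paid for with a dephasing rate that grows with the size of the cat.

In an atom, the two states can be the poles of a large spin $F$~\cite{omanakuttan}, and the resulting bias has been observed in optical tweezers~\cite{kusano}. Leakage from the poles can be corrected with ancilla atoms~\cite{omanakuttan}, a resettable central spin~\cite{franke}, or a motional mode, as demonstrated with pulsed protocols for spin-$5/2$ ions~\cite{debry,li,oreilly}. Hamiltonian protection~\cite{mcintyre} and a circuit version with lossy resonators~\cite{zhao} have also been proposed. The `dark spin-cat' of Kruckenhauser \emph{et al.}~\cite{dsc} needs no auxiliary system: one laser leaves both poles dark, and spontaneous emission returns leaked population to them. However, a single leakage event erases the qubit phase, unless a cavity selects the emitted polarization. It also flips the bit with a probability $\sim16^{-F}$ that does not decrease as the noise gets weaker.

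Below we remove both limitations without a cavity or an ancilla. The main result is Eq.~\eqref{eq:main}. It bounds the bit-flip probability at finite drive strength and at all times, and with parity-preserving emission it bounds the whole logical error. Its order in the noise grows linearly with $F$ and is one less than that of an ideal recovery. Equations~\eqref{eq:node} and \eqref{eq:converse} give a simpler alternative and the limit on its performance.

We build on several known ideas. Frequency-selective dissipation protects bosonic qubits~\cite{gertler,putterman} (see also Ref.~\cite{direkci}) and has been suggested for generalized dark spin-cats~\cite{aps}. High-order autonomous correction is known to be possible if arbitrary jump operators are available~\cite{lebreuilly}. Interference between intermediate levels can cancel Raman scattering~\cite{cline,masson}, and the role of parity was identified in Ref.~\cite{dsc}.

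\textit{System.-}
We set $\hbar=1$ and use the rotating frame of Ref.~\cite{dsc}, with the bias magnetic field along $z$ and the cat along $x$. The ground and excited manifolds have spins $F\ge5/2$ and $F-1$, and $\ket{g,m}$, $\ket{e,m}$ are eigenstates of $F_x$. They are connected by a vector operator $\mathbf A$, normalized by $A_x\ket{e,m}=\sqrt{F^2-m^2}\ket{g,m}$. The drive and the natural decay are
\begin{align}
H_{\rm DS}&=-\Delta P_e+\frac{\Omega\,(A_x+A_x^\dagger)}{2\sqrt{F(2F+1)}},\label{eq:H}\\
K_i&=\sqrt{\frac{\gamma}{F(2F+1)}}\,A_i,\qquad i=x,y,z,\label{eq:K}
\end{align}
where $P_e$ projects onto the excited manifold. The state obeys
\begin{equation}
\dot\rho=-i[H+V(t),\rho]+\sum_i\mathcal D[K_i]\rho+\kappa\mathcal D[F_{g,z}]\rho,
\label{eq:ME}
\end{equation}
with $\mathcal D[K]\rho=K\rho K^\dagger-\frac12\{K^\dagger K,\rho\}$. Here $H$ contains $H_{\rm DS}$ and any further controls. The noise is longitudinal because the bias field averages out transverse fluctuations~\cite{dsc}. The term $V(t)$ describes colored noise and other imperfections, and is zero until stated otherwise.

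\textit{Dark states.-}
The qubit states $\ket{\widetilde0}=\ket{g,F}$ and $\ket{\widetilde1}=\ket{g,-F}$ are annihilated by $H_{\rm DS}$ and by all $K_i$. They stay dark under \emph{any} change of the Hamiltonian or the decay of the excited manifold. All our modifications are of this kind.

We decode a leaked state by its hemisphere. Starting from $\ket{\widetilde0}$, the bit-flip probability is
\begin{equation}
p(t)={\rm tr}[\Theta\rho(t)],\qquad\Theta=\tfrac12(1-{\rm sgn}\,F_x).
\end{equation}
Noise causes leakage at the rate $\kappa F/2$. In the original scheme, $H=H_{\rm DS}$, each leak dephases the qubit completely. For weak noise it flips the bit with probability~\cite{dsc}
\begin{equation}
q_0=\frac{(2F)!\,(2F+1)!}{(4F)!}\simeq\sqrt{8\pi}\,F^{3/2}\,16^{-F}.
\label{eq:q0}
\end{equation}
These flips are completed by the pumping itself, since each emission can move the spin one step toward the equator $m=0$.

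\textit{One-way pumping.-}
If every excitation first moves the spin one step toward the nearest pole, an emission can at worst undo that step. To arrange this, we detune the drive and define
\begin{equation}
\alpha=\frac{\Omega^2}{4\Delta F(2F+1)},\qquad\epsilon=\frac{\alpha F^2}{\Delta}.
\end{equation}
The drive shifts $\ket{g,m}$ by about $\alpha(F^2-m^2)$ and gives it an excited fraction of order $\epsilon$. Both parameters can be set independently through $\Omega$ and $\Delta>0$. We then add a tensor shift and $\lfloor F\rfloor$ modulation tones, all acting on the excited manifold:
\begin{align}
H={}&H_{\rm DS}+4F\alpha\,F_{e,x}^2+\delta_*\cos(\omega_*t)\,P_e\notag\\
&+\sum_{0\le m\le F-2}\delta_m\cos(\omega_mt)\,F_{e,z}.
\label{eq:tones}
\end{align}
Such terms arise as light shifts from transitions that start in the excited manifold. The tone $\omega_m$ is resonant with the dressed transitions $(g,\pm m)\to(e,\pm(m+1))$. The tone $\omega_*$ drives $(g,\pm(F-1))\to(e,\pm(F-1))$ and is detuned by $\gamma$, which prevents an additional dark state. The amplitudes are chosen so that each of these couplings has modulus $\gamma$.

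In Appendix~\ref{app:bound} we prove that there are constants $c,C>0$, independent of $F$ and of all other parameters, with the following property. Let
\begin{equation}
\eta_0=\frac{\kappa F^2}{c\gamma},\qquad\eta=\eta_0+\frac\epsilon c,
\label{eq:eta}
\end{equation}
and suppose that
\begin{equation}
\eta\le\frac12,\qquad\epsilon\le\frac c{F^3},\qquad\alpha\ge\frac{F^6(\gamma+\Lambda)^2}{c\,\epsilon^4\gamma}.
\label{eq:cond}
\end{equation}
Here $\Lambda$ is a light shift introduced below, and $\Lambda=0$ for natural decay. Then, for all $t\ge0$,
\begin{equation}
p(t)\le C\,(1+\gamma t)\,\eta_0\,\eta^{\lceil F\rceil-2}.
\label{eq:main}
\end{equation}
The proof keeps all off-resonant terms of Eq.~\eqref{eq:tones} and does not expand in $\kappa$.

The bit-flip rate is thus at most of order $\kappa F^2\eta^{\lceil F\rceil-2}$, with the adjustable number $\eta$ in the place of $1/16$. The requirement $\kappa F^2\ll\gamma$ is not new: it is the condition of Ref.~\cite{dsc} that leakage be slow compared with the dissipative gap $\gamma/(2F+1)$. For $\epsilon\le\kappa F^2/\gamma$ we obtain $p=O(\kappa^{\lceil F\rceil-1})$, which is fourth order for $F=9/2$. An ideal recovery corrects $\lceil F\rceil-1$ jumps~\cite{omanakuttan} and fails at order $\kappa^{\lceil F\rceil}$. Our bound is one order lower because the levels $m=F-1$ and $F-2$ share an excited state.

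\textit{Parity-preserving emission.-}
The parity $\Pi$, which sends $m\to-m$ in both manifolds, acts on the qubit as $\sigma_{\widetilde x}$. It commutes with every operator in Eqs.~\eqref{eq:ME} and \eqref{eq:tones} except $K_z$. Reference~\cite{dsc} proposed suppressing this channel with a cavity. It can instead be cancelled by interference.

Let the manifold $e$ be long-lived, and quench it with a field of linear polarization $\mathbf n$. This field couples $e$ off-resonantly to two hyperfine components, of spins $F-1$ and $F$, of a level that decays to $g$. Both paths emit the same photon. Eliminating the short-lived level~\cite{reiter} gives
\begin{equation}
K_i=r_1A_i\,(\mathbf n\cdot\mathbf F)+r_2F_i\,(\mathbf n\cdot\mathbf A),
\label{eq:quench}
\end{equation}
where the real ratio $r_2/r_1$ is set by the quench frequency. The quench also shifts $e$ by a constant and a multiple of $(\mathbf n\cdot\mathbf F_e)^2$. We denote the norm of this shift by $\Lambda$.

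At the point $r_2=-r_1$, Eq.~\eqref{eq:quench} reduces to (Appendix~\ref{app:ops})
\begin{equation}
\mathbf K=ir_2F\;\mathbf n\times\mathbf A.
\label{eq:cross}
\end{equation}
For $\mathbf n$ along $z$, this is Eq.~\eqref{eq:K} with the channel $A_z$ deleted and $\gamma=r_2^2F^3(2F+1)$. Parity is then conserved exactly, and the logical channel has \emph{no} $\sigma_{\widetilde z}$ or $\sigma_{\widetilde y}$ errors. This holds for any drive strength and for any noise that couples to functions of $F_z$, whatever its strength or spectrum.

The entanglement infidelity of the stored qubit therefore equals $p(t)$. For half-integer $F$, Eq.~\eqref{eq:main} also holds for this decay. The total logical error is then $O(\kappa^{F-1/2})$ for $\epsilon\le\kappa F^2/\gamma$, compared with $\kappa Ft/4$ for the original scheme in free space.

\textit{Unresolved sublevels.-}
One-way pumping requires resolved lines. We now drop the tones and the tensor shift, and return to a strong resonant drive. Let $u_m$ be the decay rate from $\ket{e,m}$ to $\ket{g,m+1}$. By symmetry, the rate to $\ket{g,m-1}$ is $u_{-m}$. For $\Omega\to\infty$ and arbitrary $\kappa$, Appendix~\ref{app:walk} shows that $p(t)\le\kappa Fq\,t$, where the flip probability per leak $q$ is given by
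\begin{equation}
\frac1q=\sum_{m=-F}^{F-1}G_m,\quad
G_m=\prod_{j=m+1}^{F-1}\frac{u_j+\kappa s_j}{u_{-j}+\kappa s_{-j}},
\label{eq:q}
\end{equation}
with $s_j=(F-j)(F+j+1)/4$. Natural decay and the decay \eqref{eq:cross} both give $q\to q_0$ for $\kappa\to0$. The parity-preserving quench alone thus already makes the total error exponentially small.

A quench polarized along $x$ gives instead
\begin{equation}
u_m=\zeta\,(F+m)(F+m+1)(m+\mu)^2,
\label{eq:u}
\end{equation}
with $\mu=-Fr_2/(r_1+r_2)$ and $\zeta=(r_1+r_2)^2/2$. Tune $\mu$ to a magnetic quantum number with $0<\mu\le F-1$. The inward decay then has a node, $u_{-\mu}=0$, which pumping can cross only toward the pole. At any drive strength, an isolated error that changes $m$ by at most $F-\mu$ causes no bit flip at all.

The position of the node also changes the exponent. Let $\gamma_{\rm v}=u_{F-1}$ be the largest of the rates $u_m$. For $\mu=F/\sqrt2+O(1)$ and $\kappa F^4\ll\gamma_{\rm v}$ we find, up to constant factors,
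\begin{equation}
q\asymp\frac{\kappa}{\gamma_{\rm v}}\,F^{11/2}\big[16(1+\sqrt2)^4\big]^{-F}.
\label{eq:node}
\end{equation}
The leakage rate, and hence the leading dephasing rate, is unchanged. Table~\ref{tab} lists values for small spins. For $F=13/2$ the bias improves by a factor of about $1.2\times10^3\,\gamma_{\rm v}/\kappa$.

\begin{table}[t]
\caption{Inverse flip probability per leak for weak noise, for the original scheme [Eq.~\eqref{eq:q0}] and with a node at $\mu$ [Eq.~\eqref{eq:closed}].}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$F$&$\mu$&$1/q_0$&$1/q$\\\hline
$5/2$&$3/2$&$42$&$5\,\gamma_{\rm v}/\kappa$\\
$4$&$3$&$1430$&$1.10\times10^3\,\gamma_{\rm v}/\kappa$\\
$9/2$&$7/2$&$4862$&$8.74\times10^3\,\gamma_{\rm v}/\kappa$\\
$13/2$&$9/2$&$742900$&$8.64\times10^8\,\gamma_{\rm v}/\kappa$
\end{tabular}
\end{ruledtabular}
\end{table}

Conversely, every off-resonant quench that uses at most $k$ photons polarized along $x$, through any number of intermediate levels, obeys
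\begin{equation}
q\ge q_0\,(1+\sqrt2)^{-4kF}\Big(1+\frac{2\max_mu_m}{\kappa F}\Big)^{-k}.
\label{eq:converse}
\end{equation}
For $k=1$, both the order in $\kappa$ and the base in Eq.~\eqref{eq:node} are therefore optimal.

\textit{Colored noise.-}
Let $V(t)$ be any Hamiltonian that acts within each manifold, changes $m$ by at most one, and satisfies $\|V(t)\|\le v$. Examples are a bounded fluctuating field $X(t)F_{g,z}$ and a differential Zeeman shift $\delta F_{e,z}$. Add $v^2/(c\gamma^2)$ to $\eta_0$ in Eq.~\eqref{eq:eta}. Under the conditions \eqref{eq:cond}, one-way pumping then gives
\begin{equation}
p(t)\le C\,(1+\gamma t)\,\eta_0\,\eta^{\lceil F\rceil-5/2}.
\label{eq:colored}
\end{equation}
This holds for each noise trajectory, and hence for any correlation time.

\textit{Logical operations.-}
The holonomic gates of Ref.~\cite{dsc} move the cat axis over the sphere. Suppose that all control polarizations are rotated rigidly with angular velocity $\boldsymbol\omega(t)$. Free-space emission is isotropic, so in the co-moving frame this only adds $V=-\boldsymbol\omega\cdot\mathbf F$. Equation~\eqref{eq:colored} with $v=F\max|\boldsymbol\omega|$ then bounds the bit flips during the gate, including diabatic ones.

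\textit{Conclusions.-}
Neither the first-order bit flips nor the dephasing of the dark spin-cat is forced by free-space emission. Both can be removed by acting on the excited manifold alone. The results are analytical and have clear limits. The conditions \eqref{eq:cond} are polynomial but very conservative, so operating points for one-way pumping will have to be found numerically. Phase protection covers longitudinal noise only. The cancellations are exact for the effective operators \eqref{eq:quench}, and the appendices quantify the effect of mistuning. We have not selected an atomic species for the quench or analyzed entangling gates.

\onecolumngrid
\appendix
\section*{Appendix}

\section{Coupling operators and parity}
\label{app:ops}

Here we derive Eqs.~\eqref{eq:cross} and \eqref{eq:u} and the form of the logical channel.

\subsection{Schwinger representation}

Represent $\ket{g,m}$ by two bosonic modes $a,b$ with occupations $(F+m,F-m)$, and $\ket{e,m}$ by $(F-1+m,F-1-m)$. Then
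\begin{align}
F_x&=\tfrac12(a^\dagger a-b^\dagger b),&F_y&=\tfrac i2(a^\dagger b-b^\dagger a),&F_z&=\tfrac12(a^\dagger b+b^\dagger a),\notag\\
A_x&=a^\dagger b^\dagger,&A_y&=-\tfrac i2(a^{\dagger2}+b^{\dagger2}),&A_z&=\tfrac12(b^{\dagger2}-a^{\dagger2}),
\end{align}
where $\mathbf A$ is restricted to act on $e$. These operators satisfy $[F_i,A_j]=i\varepsilon_{ijk}A_k$ and $\sum_iA_i^\dagger A_i=F(2F+1)P_e$. The parity $\Pi$ exchanges $a$ and $b$. It commutes with $F_z,A_x,A_y$ and anticommutes with $F_x,F_y,A_z$.

\subsection{Raman quench}

Let $\Delta_1,\Delta_2$ be the detunings of the quench from the upper components of spins $F-1$ and $F$. We assume that they are large compared with the upper linewidth and with all couplings and shifts in $H$. We also assume that the upper level decays only to $g$, as on a closed $J=0\leftrightarrow J=1$ line. All couplings are taken to have rank one. By inversion symmetry they cannot all be electric-dipole transitions, so one must be a magnetic-dipole or a vector two-photon coupling.

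By the Wigner-Eckart theorem, the first path has excitation operator $\mathbf n\cdot\mathbf F$ and emission operators $A_i$. The second has $\mathbf n\cdot\mathbf A$ and $F_i$. To leading order in the inverse detunings~\cite{reiter} the amplitudes add to Eq.~\eqref{eq:quench}, with $r_j=d_j/\Delta_j$ and real nonzero constants $d_j$. Since $\Delta_1-\Delta_2$ is fixed, tuning the quench gives $r_2/r_1$ any real value, with $d_2/d_1$ reached in the far-detuned limit. The light shift is a combination of $(\mathbf n\cdot\mathbf F_e)^2$ and $(\mathbf n\cdot\mathbf A)^\dagger(\mathbf n\cdot\mathbf A)=F^2P_e-(\mathbf n\cdot\mathbf F_e)^2$.

Take $\mathbf n$ along $x$. We have $F_z-iF_y=a^\dagger b$, $A_z-iA_y=-a^{\dagger2}$ and $A_z+iA_y=b^{\dagger2}$. On $e$ we also have $bb^\dagger=F-F_x$ and $aa^\dagger=F+F_x$. With $r=r_1+r_2$ this gives
\begin{equation}
K_x=rA_xF_x,\qquad K_z-iK_y=a^{\dagger2}(r_2F-rF_x),\qquad K_z+iK_y=b^{\dagger2}(r_2F+rF_x).
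\label{eq:Kx}
\end{equation}
The dissipator is unchanged if $K_y,K_z$ are replaced by $K_\pm=(K_z\mp iK_y)/\sqrt2$, which change $m$ by $\pm1$. Their squared matrix elements are $u_{\pm m}$ of Eq.~\eqref{eq:u}.

For $r=0$, Eq.~\eqref{eq:Kx} reads $\mathbf K=ir_2F\,(0,-A_z,A_y)$. This is Eq.~\eqref{eq:cross} for $\mathbf n$ along $x$, and rotational covariance gives it for all $\mathbf n$.

\subsection{Logical channel}

The decoder has Kraus operators $\ket{\widetilde0}\!\bra m+\ket{\widetilde1}\!\bra{-m}$ for $m>0$ in each manifold. For integer $F$ we add $\ket{\widetilde+}\!\bra{m=0}$. Its adjoint maps $\sigma_{\widetilde x}$ to $\Pi$ and $\ket{\widetilde1}\!\bra{\widetilde1}$ to $\Theta$.

If $\Pi$ commutes with the Hamiltonian and all jump operators, the logical channel fixes $\ket{\widetilde+}$ and $\ket{\widetilde-}$. Its Kraus operators are then diagonal in this basis, so they have the form $x_k+y_k\sigma_{\widetilde x}$. The entanglement infidelity and the bit-flip probability both equal $\sum_k|y_k|^2=p(t)$.

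If the ratio $r_2/r_1$ of a $z$-polarized quench is mistuned, even by a complex amount, $K_x$ and $K_y$ still commute with $\Pi$. The only odd operator is $K_z=rA_zF_z$, and $\mathcal D^\dagger[K_z]\Pi=-2K_z^\dagger K_z\Pi$. Hence $|\partial_t\langle\Pi\rangle|\le2\|K_z\|^2\langle P_e\rangle$. The residual dephasing is quadratic in the mistuning and acts only on population that has already leaked. The same bound applies to residual natural decay of $e$.

\section{Bit-flip bound for one-way pumping}
\label{app:bound}

Here we prove Eqs.~\eqref{eq:main} and \eqref{eq:colored}. We construct an observable that is exponentially large in the wrong hemisphere and whose mean grows only slowly. Exponential weights were used for bosonic cats in Ref.~\cite{liang}.

The decay is Eq.~\eqref{eq:K}, with either $i=x,y,z$ or, for half-integer $F$, $i=x,y$. In the second case, the part of the quench light shift that is diagonal in $m$ is a constant plus a multiple of $m^2$. We count it as part of the detuning and tensor shift in Eq.~\eqref{eq:tones}. The remainder changes $m$ by $\pm2$ and has norm $O(\Lambda)$.

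We write $L=\lceil F\rceil-1$ and $\eta_0=(\kappa F^2/\gamma+v^2/\gamma^2)/c$, and may assume $\eta_0>0$. The letter $C$ denotes numerical constants that do not depend on $c$. The constant $c$ is chosen last.

\subsection{Dressed spectrum}

The Hamiltonian $H_0=H_{\rm DS}+4F\alpha F_{e,x}^2$ conserves $m$. Denote its eigenstates by $\ket{\bar g,m}$ and $\ket{\bar e,m}$, where $\ket{\bar g,\pm F}$ are the qubit states. Diagonalizing the $2\times2$ blocks gives
\begin{gather}
E_{\bar g,m}=\alpha(F^2-m^2)+O(F^3\epsilon\alpha),\qquad E_{\bar e,m}=-\Delta+4F\alpha m^2-E_{\bar g,m},\\
|\langle e,m|\bar g,m\rangle|^2=|\langle g,m|\bar e,m\rangle|^2=\epsilon\,(1-m^2/F^2)\,[1+O(F\epsilon)].
\label{eq:mix}
\end{gather}
The transition frequencies are
\begin{equation}
\omega(m,m')=E_{\bar g,m}-E_{\bar e,m'}=\Delta+2\alpha F^2-\alpha\big[(4F+2)m'^2+(m^2-m'^2)\big]+O(F^3\epsilon\alpha).
\end{equation}
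The tones are $\omega_m=\omega(m,m+1)$ and $\omega_*=\omega(F-1,F-1)-\gamma$. By Eq.~\eqref{eq:mix}, their amplitudes are at most $C\gamma\sqrt{F/\epsilon}$.

Differences of squares of magnetic quantum numbers are integers, and $|m^2-m'^2|\le2F-1$ when $|m-m'|\le1$. Among such transitions, the square bracket therefore differs by a nonzero integer whenever the pairs $(|m|,|m'|)$ differ. Within either dressed manifold, levels with different $|m|$ are separated by at least $\alpha-O(F^3\epsilon\alpha)$ and by at most $O(F\epsilon\Delta)$.

We pass to the interaction picture of $H_0-\gamma P_1$, where $P_1$ projects onto $\ket{\bar g,\pm(F-1)}$. For small $c$, the conditions \eqref{eq:cond} and the estimates above imply the following. Every Fourier frequency of a static operator, or of the modulation, is zero or at least $\alpha/2$ in modulus. The time average of a static operator, denoted by `av', connects only states of the same dressed manifold with equal $|m|$.

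In this picture the adjoint generator is
\begin{equation}
\mathcal G_tX=i[H'(t),X]-\tfrac12\{\Gamma(t),X\}+\mathcal J_tX+\mathcal N_tX.
\end{equation}
Here $H'$ is the remaining control Hamiltonian, $\mathcal J_tX=\sum_iK_i^\dagger XK_i$, $\Gamma=\mathcal J_t1$, and $\mathcal N_t$ contains $\kappa$ and $V$. The average $H^{\rm av}$ of $H'$ annihilates the qubit states. On the other states, with projector $P_b$, it splits into the following blocks and their mirror images:
\begin{enumerate}
\item $\{(\bar g,F-1),(\bar g,F-2),(\bar e,F-1)\}$, with the two $\bar g$ states split by $\gamma$;
\item $\{(\bar g,m),(\bar e,m+1)\}$ for $0<m\le F-3$;
\item $\{(\bar e,\frac12)\}$ for half-integer $F$, or $\{(\bar e,0)\}$ and $\{(\bar g,0),(\bar e,1),(\bar e,-1)\}$ for integer $F$.
\end{enumerate}

For $X$ diagonal in the dressed basis, $\mathcal J_tX$ conserves $m$ in the case of natural decay. In the other case it changes $m$ by an even number, while $2m$ is odd. In both cases $(\mathcal JX)^{\rm av}$ is diagonal, with entries $\sum_{s'}R_{s\to s'}X_{s'}$, where $R_{s\to s'}=\sum_i|\bra{s'}K_i\ket s|^2$. Each of these rates is a bare decay rate times the $e$ weight of $s$ and the $g$ weight of $s'$. The bare total rate is at most $\gamma$, and the bare rate for $|m|\to|m|+1$ is at least $\gamma/8$. The entries of $\Gamma^{\rm av}$ therefore lie in $[\gamma/16,\gamma]$ on the $\bar e$ states.

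In no block does $H^{\rm av}$ have an eigenvector supported on the $\bar g$ states. For the first block this follows from the splitting $\gamma$. Hence all eigenvalues of $H_{\rm nh}=H^{\rm av}-i\Gamma^{\rm av}/2$ on these blocks have negative imaginary parts. We can thus define $T=\int_0^\infty e^{iH_{\rm nh}^\dagger t}P_be^{-iH_{\rm nh}t}dt\ge0$, which is block diagonal and satisfies
\begin{equation}
i[H^{\rm av},T]-\tfrac12\{\Gamma^{\rm av},T\}=-P_b,\qquad\|T\|\le C/\gamma.
\label{eq:T}
\end{equation}
The norm bound is uniform because the blocks have dimension at most three, and in units of $\gamma$ they range over a compact set of stable matrices.

\subsection{Weights}

Assign the depth $\ell=0$ to the qubit states, and otherwise
\begin{equation}
\ell(\bar e,m)=F-|m|,\qquad\ell(\bar g,m)=\max(1,F-1-|m|).
\end{equation}
The depth is constant on each block. Let $W$ be diagonal, with the value $\eta_0$ at depth zero and $\eta^{1-\ell}$ at depth $\ell\ge1$. It commutes with $H_0$, $H^{\rm av}$ and $T$. Define
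\begin{equation}
\|X\|_W=\|W^{-1/2}XW^{-1/2}\|,\qquad\|B\|'=\|W^{1/2}BW^{-1/2}\|.
\end{equation}
Then $\pm X\le\|X\|_WW$ for Hermitian $X$, and $\|B_1^\dagger XB_2\|_W\le\|B_1\|'\|B_2\|'\|X\|_W$.

Let $B$ be $F_{g,z}$ or $V(t)$. In the dressed basis it has at most six entries per row and column. They change the depth by at most one, except for some $\bar g$--$\bar e$ entries. Those change it by two, do not involve the qubit states, and carry a factor $O(\sqrt\epsilon)$. Since $\epsilon\le\eta$ and $\eta_0\le\eta$, we get $\|B\|'\le C\|B\|/\sqrt{\eta_0}$. Consequently
\begin{equation}
\|\mathcal N_tX\|_W\le C\Big(\frac{\kappa F^2}{\eta_0}+\frac v{\sqrt{\eta_0}}\Big)\|X\|_W\le C\sqrt c\,\gamma\,\|X\|_W.
\label{eq:noise}
\end{equation}

\subsection{Averaged dynamics}

A decay $\bar e\to\bar g$ never increases the depth. The decay with $|m|\to|m|+1$ has rate at least $\gamma/16$ and lowers $W$ by at least a factor of two. The decays $\bar e\to\bar e$ and $\bar g\to\bar g$ have rates $O(\epsilon\gamma)$ and raise the depth by at most one. The decays $\bar g\to\bar e$ have rates $O(\epsilon^2\gamma)$ and raise it by at most two. The qubit states do not decay. Since $\epsilon/\eta\le c$,
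\begin{equation}
(\mathcal JW)^{\rm av}-\Gamma^{\rm av}W\le-\frac\gamma{32}WP_{\bar e}+Cc\gamma W,\qquad(\mathcal JW)^{\rm av}\le\gamma WP_{\bar e}+Cc\gamma W,
\label{eq:drift}
\end{equation}
where $P_{\bar e}$ projects onto the $\bar e$ states.

Next we bound the flux through the equator. Let $\mathcal G'_t$ be $\mathcal G_t$ without $V$. The dissipative part of $(\mathcal G'\Theta)^{\rm av}$ is supported on $|m|\le1$. On the $\bar e$ states there, its entries are $O(\gamma)$ and $\ell\ge L$. On the $\bar g$ states, its entries are $O(\epsilon\gamma+\kappa F^2)=O(\eta\gamma)$ and $\ell\ge L-1$. The commutator $[H^{\rm av},\Theta]$ is nonzero only in the central three-state block for integer $F$, which has depth $L$. Finally, $[V,\Theta]$ is supported on $|m|\le1$, where $\ell\ge L-1$. Thus
\begin{equation}
\|(\mathcal G'\Theta)^{\rm av}\|_W\le C\gamma\,\eta^{L-1},\qquad\|[V,\Theta]\|_W\le Cv\,\eta^{L-2}\le C\gamma\,\eta^{L-3/2}.
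\label{eq:flux}
\end{equation}

Put $w=\eta^{1-L}$ if $V=0$, and $w=\eta^{3/2-L}$ otherwise. Fix a numerical constant $c_1>0$ with $c_1\gamma\|T\|\le1/32$. With $0<c_2\le1$ chosen below, define
\begin{equation}
Q_0=W(1+c_1\gamma T),\qquad Q=Q_0+c_2w\,\Theta.
\end{equation}
The map $\mathcal J_t$ is positive, so $\mathcal J_tQ_0\le\frac{33}{32}\mathcal J_tW$. Equations~\eqref{eq:noise} and \eqref{eq:flux} then give $\mathcal G_tQ\le Y(t)+C(\sqrt c+c_2)\gamma W$, where
\begin{equation}
Y(t)=i[H'(t),Q_0]-\tfrac12\{\Gamma(t),Q_0\}+\tfrac{33}{32}\mathcal J_tW+c_2w\,\mathcal G'_t\Theta.
\end{equation}
By Eqs.~\eqref{eq:T}, \eqref{eq:drift} and \eqref{eq:flux},
\begin{equation}
Y^{\rm av}\le-c_1\gamma WP_b+C(c+c_2)\gamma W.
\end{equation}

\subsection{Oscillating terms}

All nonzero frequencies of $Y(t)$ have modulus at least $\alpha/2$. Let $Z(t)$ be the solution of $\dot Z=Y^{\rm av}-Y(t)$ with zero mean.

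To bound $Z$, note that the norms of the modulation terms sum to at most $C\gamma F^3/\sqrt\epsilon$. These terms and the $K_i$ change the depth by at most two. The operator $\Gamma$ and the light shift change it by at most three. All of them annihilate the qubit states, so no factor $1/\eta_0$ arises. Moreover, $\mathcal G'_t\Theta$ is supported on $|m|\le2$, where $w/W\le\eta^{-2}$. Its modulation part is supported on $|m|\le1$, where $w/W\le\eta^{-1}$.

The matrix $W^{-1/2}YW^{-1/2}$ has a bounded number of entries per row. Using $\eta\ge\epsilon$, the moduli of the Fourier coefficients of each entry sum to at most $CM$, where $M=F^3(\gamma+\Lambda)/\epsilon^2$. The same estimates and Eq.~\eqref{eq:noise} give $\|\mathcal G_tX\|_W\le CM\|X\|_W$. The last condition in Eq.~\eqref{eq:cond} reads $M^2/\alpha\le c\gamma$, so
\begin{equation}
\|Z\|_W\le CM/\alpha\le Cc,\qquad\|\mathcal G_tZ\|_W\le CM^2/\alpha\le Cc\gamma.
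\end{equation}
Collecting all terms,
\begin{equation}
\dot Z+\mathcal G_t(Q+Z)\le-c_1\gamma WP_b+C(\sqrt c+c_2)\gamma W.
\end{equation}

Now choose $c_2$ and $c$ so small that $C(\sqrt c+c_2)\le c_1$ and $\|Z\|_W\le1$. The right-hand side is then at most $c_1\gamma W(1-P_b)\le c_1\gamma\eta_0$. In the initial state $\langle Q+Z\rangle\le2\eta_0$, and at all times $Q+Z\ge c_2w\Theta$. Since $\Theta$ is unchanged by the interaction picture,
\begin{equation}
p(t)\le\frac{(2+c_1\gamma t)\,\eta_0}{c_2\,w}.
\end{equation}
The two values of $w$ give Eqs.~\eqref{eq:main} and \eqref{eq:colored}.

\section{Strong resonant drive}
\label{app:walk}

Here we derive Eqs.~\eqref{eq:q}, \eqref{eq:node} and \eqref{eq:converse}. For the $z$-polarized quench we again take $F$ half-integer.

\subsection{Reduction to a random walk}

Write the adjoint generator as $i\Omega[h,\,\cdot\,]+\mathcal G$, where $\Omega h$ is the coupling term in Eq.~\eqref{eq:H} and $\mathcal G$ is independent of $\Omega$. The eigenstates of $h$ are the qubit states and $(\ket{g,m}\pm\ket{e,m})/\sqrt2$. Their eigenvalues are proportional to $\pm\sqrt{F^2-m^2}$.

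Let $f$ be an odd function of $F_x$. It commutes with $h$, and $\mathcal Gf$ changes $m$ by $0$ or $\pm2$. An entry of the second kind connects degenerate states only for $m=\pm1$. There it is proportional to $2f(0)-f(1)-f(-1)=0$. The part of $\mathcal Gf$ that commutes with $h$ is therefore the odd function
\begin{equation}
(\mathcal Qf)(m)=\tfrac12U_m\,[f(m+1)-f(m)]+\tfrac12U_{-m}\,[f(m-1)-f(m)],\qquad U_m=u_m+\kappa s_m,
\end{equation}
for $|m|<F$. We used $|\bra{g,m\pm1}F_z\ket{g,m}|^2=s_{\pm m}$. At the pole, $(\mathcal Qf)(F)=\frac12\kappa F[f(F-1)-f(F)]$.

The rest of $\mathcal Gf$ equals $-i[h,Z_f]$, with $Z_f$ linear in $f$ and independent of $\Omega$. Hence $\partial_t\langle f+Z_f/\Omega\rangle=\langle\mathcal Qf\rangle+O(1/\Omega)$. As $\Omega\to\infty$, the means of all odd functions converge, uniformly on bounded time intervals, to those of the random walk generated by $\mathcal Q$.

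Let $f_*$ satisfy $f_*(\pm F)=\pm1$ and $\mathcal Qf_*=0$ for $|m|<F$. Its increments are $f_*(m+1)-f_*(m)=2qG_m$, with $q$ and $G_m$ given by Eq.~\eqref{eq:q}. It is odd because $G_{-m-1}=G_m$. Since $f_*(F-1)=1-2q$, the number $q$ is the probability of reaching $-F$ before $F$ after a leak. Moreover $\mathcal Qf_*\ge-\kappa Fq$ and $\Theta\le1-f_*$, which gives $p(t)\le\kappa Fq\,t$.

The number $q$ also fixes the slowest decay rate $\lambda$ of odd functions, which is twice the long-time bit-flip rate. Let $\pi_m$ be the stationary distribution. Then $\lambda$ is the minimum over odd $f$ of $\mathcal E(f)/\sum_m\pi_mf(m)^2$, where
\begin{equation}
\mathcal E(f)=\tfrac12\pi_F\,\kappa F\sum_m\frac{[f(m+1)-f(m)]^2}{G_m}.
\end{equation}
The trial function $f_*$ gives $\lambda\le\kappa Fq$. Applying the Cauchy-Schwarz inequality to $f(m)-f(-m)$ gives $f(m)^2\le\mathcal E(f)/(2\pi_F\kappa Fq)$. Therefore
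\begin{equation}
2\pi_F\,\kappa Fq\le\lambda\le\kappa Fq.
\end{equation}
The population $2\pi_F$ of the qubit states tends to one as $\kappa\to0$, because only the poles are absorbing at $\kappa=0$.

\subsection{Decay with a node}

Take the rates \eqref{eq:u}. Without noise, the span of all states with $m\ge\mu$ is invariant under $H$, $K_x$, $K_\pm$ and $\sum_iK_i^\dagger K_i$. For any $\Omega\ne0$, each ground state in this span other than the pole is excited again, and then steps outward with positive probability. All population in the span therefore ends in $\ket{\widetilde0}$. This proves the statement on isolated errors.

For small $\kappa$, the sum in Eq.~\eqref{eq:q} is dominated by the terms with $-\mu\le m\le\mu-1$. They contain the large factor $U_\mu/U_{-\mu}\simeq u_\mu/(\kappa s_{-\mu})$ but not its inverse. Setting $\kappa=0$ in all other factors gives
\begin{equation}
\frac1q\simeq\frac{4\zeta}\kappa\,\frac{F-\mu}{F+\mu}\sum_{m=-\mu}^{\mu-1}N_mB_m^2,\qquad\zeta=\frac{\gamma_{\rm v}}{2F(2F-1)(F-1+\mu)^2},
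\label{eq:closed}
\end{equation}
where
\begin{equation}
N_m=\frac1{2F}\binom{2F}{F+m}\binom{2F}{F+m+1},\qquad B_m=\frac{(F+\mu-1)!}{(F-\mu-1)!\,(\mu+m)!\,(\mu-m-1)!}.
\end{equation}
Here $N_m$ is the value of $G_m$ for natural decay at $\kappa=0$, so $\sum_{m=-F}^{F-1}N_m=1/q_0$.

Let $z=\mu/F$ stay away from $0$ and $1$. The relative error of Eq.~\eqref{eq:closed} is controlled by $\sum_{j\ne-\mu}\kappa s_j/u_j=O(\kappa/\zeta)=O(\kappa F^4/\gamma_{\rm v})$. At the center of the sum, Stirling's formula gives $N_m\asymp16^F/F^2$ and $B_m\asymp e^{F\phi(z)}$, with
\begin{equation}
\phi(z)=\int_0^1\ln\Big|\frac{x+z}{x-z}\Big|\,dx=(1+z)\ln(1+z)-(1-z)\ln|1-z|-2z\ln z.
\end{equation}
The summand falls off as a Gaussian of width $\asymp\sqrt F$, and $\zeta\asymp\gamma_{\rm v}/F^4$. Hence $1/q\asymp(\gamma_{\rm v}/\kappa)F^{-11/2}16^Fe^{2F\phi(z)}$. Since $\phi'(z)=\ln(|1-z^2|/z^2)$, the maximum over all $z>0$ lies at $z=1/\sqrt2$, where $\phi=2\ln(1+\sqrt2)$. This proves Eq.~\eqref{eq:node}.

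The base does not require exact tuning. Suppose that $\mu$ is displaced from a magnetic quantum number by a complex amount $\delta\mu$ with $|\delta\mu|\le1/2$. Then $U_{-\mu}$ acquires the term $\zeta(F-\mu)(F-\mu+1)|\delta\mu|^2$. Every other factor with $j>0$ changes by $e^{O(1/|j-\mu|)}$, and their product by at most a power of $F$. A first-order rate proportional to $|\delta\mu|^2$ appears, but it has the same exponential dependence on $F$.

\subsection{Optimality}

A process with at most $k$ quench photons and one emitted photon is a sum of tensor operators of rank at most $k+1$. Its component that maps $\ket{e,m}$ to $\ket{g,m+1}$ is $a^{\dagger2}$ times a polynomial in $m$ of degree at most $k$. Summing over emission channels gives $u_m=(F+m)(F+m+1)P(m)$, where $P$ has degree at most $2k$ and is nonnegative on the real line. Hence $P(m)=\zeta\prod_l|m+\mu_l|^2$ with at most $k$ complex numbers $\mu_l$. For polarization along $x$, a $\pi$ rotation about $z$ shows that the opposite rate is $u_{-m}$, so Eq.~\eqref{eq:q} applies.

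Since $G_{-m-1}=G_m$, we need only the factors $U_j/U_{-j}$ with $j\ge1/2$. For these, $s_j\le s_{-j}$ and $s_{-j}\ge F/2$. Let $\nu_l={\rm Re}\,\mu_l$. At most $k$ values of $j$ satisfy $|j-\nu_l|<1/2$ for some $l$. For them we use
\begin{equation}
\frac{U_j}{U_{-j}}\le1+\frac{2\max_mu_m}{\kappa F}.
\end{equation}
For all other $j$,
\begin{equation}
\frac{U_j}{U_{-j}}\le\max\Big(1,\frac{u_j}{u_{-j}}\Big)\le\frac{(F+j)(F+j+1)}{(F-j)(F-j+1)}\prod_{l:\,\nu_l>0}e^{2\psi_l(j)},\qquad\psi_l(x)=\ln\Big|\frac{x+\nu_l}{x-\nu_l}\Big|.
\end{equation}
For $x\ge0$, the function $\psi_l$ is nonnegative and convex on each side of $\nu_l$. Thus $\psi_l(j)\le\int_{j-1/2}^{j+1/2}\psi_l(x)\,dx$, and the sum over these $j$ is at most $F\phi(\nu_l/F)\le2F\ln(1+\sqrt2)$. It follows that
\begin{equation}
G_m\le N_m\,(1+\sqrt2)^{4kF}\Big(1+\frac{2\max_{m'}u_{m'}}{\kappa F}\Big)^k.
\end{equation}
Summing over $m$ proves Eq.~\eqref{eq:converse}.

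\twocolumngrid

\begin{thebibliography}{99}
\bibitem{aliferis} P. Aliferis and J. Preskill, Phys. Rev. A \textbf{78}, 052331 (2008).
\bibitem{tuckett} D. K. Tuckett, S. D. Bartlett, and S. T. Flammia, Phys. Rev. Lett. \textbf{120}, 050505 (2018).
\bibitem{mirrahimi} M. Mirrahimi \emph{et al.}, New J. Phys. \textbf{16}, 045014 (2014).
\bibitem{guillaud} J. Guillaud and M. Mirrahimi, Phys. Rev. X \textbf{9}, 041053 (2019).
\bibitem{omanakuttan} S. Omanakuttan, V. Buchemmavari, J. A. Gross, I. H. Deutsch, and M. Marvian, PRX Quantum \textbf{5}, 020355 (2024).
\bibitem{kusano} T. Kusano \emph{et al.}, arXiv:2602.22883.
\bibitem{franke} C. Franke and D. A. Gangloff, arXiv:2603.15760.
\bibitem{debry} K. DeBry \emph{et al.}, arXiv:2503.13908.
\bibitem{li} Y. Li \emph{et al.}, arXiv:2504.16746.
\bibitem{oreilly} J. O'Reilly \emph{et al.}, arXiv:2612.23715.
\bibitem{mcintyre} Z. M. McIntyre and D. Loss, arXiv:2604.19687.
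\bibitem{zhao} S. Zhao and A. Metelmann, arXiv:2607.03302.
\bibitem{dsc} A. Kruckenhauser, M. Yuan, H. Zheng \emph{et al.}, \emph{Dark spin-cats as biased qubits}, arXiv:2408.04421; Phys. Rev. Lett. \textbf{135}, 020601 (2025).
\bibitem{gertler} J. M. Gertler \emph{et al.}, Nature \textbf{590}, 243 (2021).
\bibitem{putterman} H. Putterman \emph{et al.}, Phys. Rev. Lett. \textbf{128}, 110502 (2022).
\bibitem{direkci} S. Direkci, S. Lieu, K. Noh, and C. T. Hann, arXiv:2608.25959.
\bibitem{aps} \emph{Performance analysis on generalized dark spin-cat encoding in atoms}, abstract, APS Global Physics Summit 2025, session MAR-F35.
\bibitem{lebreuilly} J. Lebreuilly, K. Noh, C.-H. Wang, S. M. Girvin, and L. Jiang, arXiv:2103.05007.
\bibitem{cline} R. A. Cline, J. D. Miller, M. R. Matthews, and D. J. Heinzen, Opt. Lett. \textbf{19}, 207 (1994).
\bibitem{masson} S. J. Masson \emph{et al.}, arXiv:2312.08370.
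\bibitem{reiter} F. Reiter and A. S. S{\o}rensen, Phys. Rev. A \textbf{85}, 032111 (2012).
\bibitem{liang} R. Liang and R. Robin, arXiv:2611.01296.
\end{thebibliography}

\end{document}
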